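# A short proof of the large time limit theorem for $L^2$ Bismut–Lott superconnections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzali, Goette and Schick computed the large time limit, in trace norm, of the heat operator of the Bismut–Lott superconnection in the $L^2$-setting, with no hypothesis on the spectrum near zero. We give a short proof, based on a finite geometric series for a resolvent and a telescoping identity. The same estimate shows that the $L^2$-eta form of the signature operator, and the positive degree part of the $L^2$-torsion form, converge at large time without any spectral hypothesis. This answers a question of the same authors.

## 1. The theorem

The setting is that of [AGS, §§2–3]. Let $E\to B$ be a smooth fibre bundle with closed fibres $Z_b$, and put $m=\dim B$. Let $\mathcal F\to E$ be a flat bundle of finitely generated Hilbertian modules over a von Neumann algebra $\mathcal A$ with a finite faithful normal trace. Everything below is local on $B$, so $\mathcal A$ may also vary in a flat family, as it does for families of normal coverings.

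Choose a horizontal distribution, a vertical metric and an admissible metric on $\mathcal F$. Let $\mathcal W_b$ be the space of $\mathcal F$-valued $L^2$-forms on $Z_b$, with differential $d_Z$ and von Neumann trace $\operatorname{tr}_\tau$. Bismut and Lott [BL] observed that their rescaled superconnection $\mathbb A_t$ satisfies $-\mathbb A_t^2=X_t^2$, where
$$
X_t=\sqrt t\,D+R_0+t^{-1/2}R_1,\qquad D=\tfrac12(d_Z^*-d_Z).
$$
Here $R_0$ is a $1$-form and $R_1$ a $2$-form on $B$, both with values in fibrewise operators of order zero. Let $P$ be the orthogonal projection onto $\ker D$, and put
$$
\theta(t)=\operatorname{tr}_\tau\big(e^{tD^2}-P\big).
$$

**Theorem 1.** *For every integer $k\ge0$,*
$$
\lim_{t\to\infty}X_t^k\,e^{X_t^2}=P(R_0P)^k\,e^{(R_0P)^2}
$$
*in trace norm, uniformly on compact subsets of $B$. On such a subset, the trace norm of the difference is at most $C\big(\theta(\sqrt t)+t^{-1/4}\big)$ for $t\ge(m+2)^2$.*

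The convergence for $k=0,1,2$ is the main theorem of Azzali, Goette and Schick [AGS, Theorem 4.1]. It is the large time input for their $L^2$-Bismut–Lott theorem and their $L^2$-index theorem for families of signature operators.

### Earlier work

When $D$ has a spectral gap at $0$, limits of this kind are classical; see [BGV, Chapter 9] and [BL]. Without a gap, Gong–Rothenberg [GR], Heitsch–Lazarov [HL] and Benameur–Heitsch [BH] obtained such limits by assuming smooth spectral projections and lower bounds on the Novikov–Shubin invariants.

The proof in [AGS, §4] needs neither assumption. It expands $e^{X_t^2}$ by Duhamel's formula, in which the perturbation $X_t^2-tD^2$ is unbounded and grows with $t$. Each simplex is cut into regions at a threshold built from the inverse function of $\theta$. Singular terms are removed by repeated integration by parts, and the surviving terms are summed by a calculus of words, which is adapted to each $k$.

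So and Su [SS1, SS2] and Su [Su] carried this argument over to Sobolev norms, noncommutative bases and Thom–Smale complexes. I know of no other proof of the theorem.

### What is new

1. **The proof of Theorem 1 (§2).** It uses no Duhamel expansion, subdivision of simplices, integration by parts or cancellation of terms. It treats all $k$ at once and uses no lemma of [AGS].
2. **An integrable error term (§3).** If $P$ is replaced by a moving spectral projection, the error is always integrable against $dt/t$. This removes the spectral hypotheses from the construction of the $L^2$-eta form, answering [AGS, Question 6.10]. It also removes them for the $L^2$-torsion form in positive degrees.

Several ingredients are familiar. Contour integrals of the resolvent of $X_t$ are standard for compact fibres [BG]. The convergence of a resolvent to that of a compression is known as a large coupling limit; see [Ko] for a self-adjoint version without a gap, in the strong topology. The norm $\|\cdot\|_+$ below is the classical norm of $L^1+L^\infty$; see [FK].

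The difficulty is that the resolvent is in general not of trace class, and without a gap it does not converge in operator norm. Identity (7) overcomes this. It is an algebraic counterpart of the usual remark that some coordinate of a point of an $m$-simplex is at least $1/(m+1)$.

## 2. Proof of Theorem 1

### 2.1. Notation

Fix $b\in B$, and use a Riemannian metric on $B$ to make $\mathcal H=\Lambda T_b^*B\otimes\mathcal W_b$ a Hilbert space. Let $\mathcal M$ be the von Neumann algebra of bounded $\mathcal A$-linear operators on $\mathcal H$. Its trace $\tau$ is the product of the normalised matrix trace and $\operatorname{tr}_\tau$. Write $\|A\|$ for the operator norm and $\|A\|_1=\tau(|A|)$.

Form-valued operators act on $\mathcal H$ with the usual sign rule. For these, $\|\cdot\|_1$ is equivalent to the sum of the trace norms of the coefficients, so it measures the convergence considered in [AGS].

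Say that an operator *raises degree* if it maps $\Lambda^{\ge j}\otimes\mathcal W_b$ into $\Lambda^{\ge j+1}\otimes\mathcal W_b$ for all $j$. A product of $m+1$ such operators is zero. At the point $b$ we use only three facts:

- $D$ is skew-adjoint, is affiliated with $\mathcal M$, and preserves the degree in $\Lambda T_b^*B$.
- $R_0$ and $R_1$ belong to $\mathcal M$ and raise degree.
- $\tau(e^{tD^2})<\infty$ for all $t>0$.

Skew-adjointness and the finiteness of the heat trace are basic elliptic theory on the single closed manifold $Z_b$; see [At] and [BFKM, §2]. In particular $\tau(P)<\infty$. Put $\mu(x)=\tau\big(\mathbf 1_{(0,x]}(|D|)\big)$. Then $\theta(t)=\int_{(0,\infty)}e^{-tx^2}\,d\mu(x)$, so
$$
\mu(x)\le e\,\theta(x^{-2}),\qquad \theta(t)\searrow0\quad(t\to\infty),\tag{1}
$$
the latter by dominated convergence.

For $A\in\mathcal M$ define
$$
\|A\|_+=\inf\big\{\|A'\|_1+\|A''\| \;:\; A=A'+A'',\ A',A''\in\mathcal M\big\}.
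$$
Clearly $\|A\|_+\le\min(\|A\|,\|A\|_1)$ and $\|UAV\|_+\le\|U\|\,\|A\|_+\|V\|$. For a projection $Q\in\mathcal M$ of finite trace, the definition also gives
$$
\|AQ\|_1,\ \|QA\|_1\le(1+\tau(Q))\,\|A\|_+.\tag{2}
$$

Fix $t\ge1$ and abbreviate
$$
X=X_t,\qquad R=R_0+t^{-1/2}R_1,\qquad s=\frac1{m+2}.
$$
In §§2.2–2.3, constants $C$ depend only on $k$, $m$ and an upper bound for $\|R_0\|+\|R_1\|$.

### 2.2. The resolvent formula

For $\operatorname{Re}z\ne0$ put $G=G(z)=(z-\sqrt tD)^{-1}$, so that $\|G\|\le|\operatorname{Re}z|^{-1}$. Since $RG$ raises degree,
$$
(z-X)^{-1}=G(1-RG)^{-1}=\sum_{j=0}^mG(RG)^j .
$$
Let $\gamma$ be the positively oriented boundary of the strip $|\operatorname{Re}z|\le1$. The functions $f(z)=z^\ell e^{sz^2}$, for integers $\ell\ge0$, have Gaussian decay in this strip. For $f(X)=X^\ell e^{sX^2}$ we have
$$
f(X)=\frac1{2\pi i}\sum_{j=0}^m\int_\gamma f(z)\,G(RG)^j\,dz,\tag{3}
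$$
with convergence in operator norm.

This is the usual contour formula for the heat operator. Indeed,
$$
2z\,(z^2-X^2)^{-1}=(z-X)^{-1}-(-z-X)^{-1},
$$
and the right side has norm at most $C/\operatorname{Re}z$ for $\operatorname{Re}z\ge1$. So the heat semigroup of $X^2$ is analytic, and $e^{sX^2}=\frac1{2\pi i}\int e^{s\lambda}(\lambda-X^2)^{-1}d\lambda$ along the parabola $\lambda=z^2$, $\operatorname{Re}z=1$. Substituting gives (3) for $\ell=0$. The general case follows by induction, because $X$ is closed, $X(z-X)^{-1}=z(z-X)^{-1}-1$, and $\int_\gamma f\,dz=0$.

For $z\in\gamma$ and $y\in\mathbb R$ we have $|z|\ge1$, $|z-iy|\ge1$ and $|y|\le|z|+|z-iy|$. Hence
$$
|z-iy|^{-1}\le\min\big(1,\,2|z|/|y|\big).\tag{4}
$$

### 2.3. The estimate

Theorem 1 needs only the case $Q=P$ of the following statement.

**Proposition 2.** *Let $Q\in\mathcal M$ be a degree preserving projection of finite trace. Suppose that $\delta\ge t^{-1/2}$ and*
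$$
\text{(a)}\quad\|G(z)-Q/z\|_+\le|z|\,\delta\quad(z\in\gamma),\qquad\qquad\text{(b)}\quad\|e^{stD^2}-Q\|_1\le\delta .
$$
*Then*
$$
\big\|X^ke^{X^2}-Q(R_0Q)^ke^{(R_0Q)^2}\big\|_1\le C\,(1+\tau(Q))\,\delta .
$$

*Proof.* Put $Y=QR_0Q$. This operator raises degree and commutes with $Q$, and $Q(R_0Q)^j=QY^j$ for all $j\ge0$.

*Step 1: an estimate in $\|\cdot\|_+$.* Let $f(z)$ be $e^{sz^2}$ or $z^ke^{sz^2}$. By Cauchy's formula for the Taylor coefficients of $f$,
$$
Qf(Y)=\frac1{2\pi i}\sum_{j=0}^m\int_\gamma f(z)\,\frac Qz\Big(R_0\frac Qz\Big)^j\,dz .\tag{5}
$$
This is (3) with $G$ replaced by $Q/z$ and $R$ by $R_0$. Make these replacements one factor at a time. All factors have operator norm at most $C$ on $\gamma$. By (a) and $\|R-R_0\|\le C\delta$, each replacement changes the product by at most $C|z|\delta$ in $\|\cdot\|_+$. Since $|zf(z)|$ is integrable on $\gamma$,
$$
\|f(X)\|,\ \|Qf(Y)\|\le C,\qquad\|f(X)-Qf(Y)\|_+\le C\delta.\tag{6}
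$$

*Step 2: passing to the trace norm.* Put
$$
K=X^ke^{sX^2},\qquad H=e^{sX^2},\qquad h=e^{stD^2}.
$$
In formula (3) for $H$, the term $j=0$ is $h$ and the other terms raise degree. Therefore $(H-h)^{m+1}=0$. Since $(m+2)s=1$, telescoping gives
$$
X^ke^{X^2}=K\big(H^{m+1}-(H-h)^{m+1}\big)=\sum_{j=0}^mU_j\,h\,V_j,\tag{7}
$$
where $U_j=KH^j$ and $V_j=(H-h)^{m-j}$. Every summand contains the trace class factor $h$.

The same computation applies with $QY^ke^{sY^2}$, $Qe^{sY^2}$, $Q$ in place of $K$, $H$, $h$. It gives
$$
QY^ke^{Y^2}=\sum_{j=0}^mU_j'\,Q\,V_j' .
$$
By (6), all of $U_j,V_j,U_j',V_j'$ have operator norm at most $C$. Replacing one factor at a time and using (6) and (b), we get $\|U_j-U_j'\|_+\le C\delta$ and $\|V_j-V_j'\|_+\le C\delta$. Finally,
$$
U_jhV_j-U_j'QV_j'=U_j(h-Q)V_j+(U_j-U_j')\,Q\,V_j+U_j'\,Q\,(V_j-V_j').
$$
The first term has trace norm at most $C\delta$ by (b). The other two have trace norm at most $C(1+\tau(Q))\delta$ by (2). Summing over $j$ completes the proof. ∎

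### 2.4. Conclusion

Take $Q=P$, $t\ge(m+2)^2$ and $\varepsilon=t^{-1/4}$. Since $GP=P/z$,
$$
G-P/z=G\,\mathbf 1_{(0,\varepsilon]}(|D|)+G\,\mathbf 1_{(\varepsilon,\infty)}(|D|).
$$
For $z\in\gamma$, the first term has trace norm at most $\mu(\varepsilon)\le e\,\theta(\sqrt t)$, by (1). The second has operator norm at most $2|z|t^{-1/4}$, by (4). Moreover,
$$
\|e^{stD^2}-P\|_1=\theta(st)\le\theta(\sqrt t).
$$
So Proposition 2 applies with $\delta=e\,\theta(\sqrt t)+2t^{-1/4}$, which tends to $0$ by (1). This proves the estimate and the convergence at each point $b$.

### 2.5. Uniformity in the base

The norms $\|R_0\|$ and $\|R_1\|$ are locally bounded on $B$. Uniformity on compact sets therefore follows from a standard fact [GS]: near any $b_0\in B$ there is a constant $c$ such that
$$
\tau(P_b)=\tau(P_{b_0}),\qquad\mu_b(x)\le\mu_{b_0}(cx),\qquad\theta_b(t)\le\theta_{b_0}(t/c^2).\tag{8}
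$$

We recall the argument for completeness. Trivialise $E$ and the flat bundle $\mathcal F$ over a small ball around $b_0$. The complexes $(\mathcal W_b,d_Z)$ become a single complex $(\mathcal W,d_Z)$, whose norms $\|\cdot\|_b$ differ by at most a fixed factor $\sqrt c$. Thus $\tau(P_b)$, the von Neumann dimension of $\ker d_Z/\overline{\operatorname{im}d_Z}$, is constant.

Identify $(\ker d_Z)^\perp$ with $\mathcal W/\ker d_Z$, whose quotient norms differ by at most the same factor. Let $L_b(x)$ be the spectral subspace of $d_Z^*d_Z$ for $(0,4x^2]$, formed with the metric at $b$. The nonzero parts of $d_Z^*d_Z$ and $d_Zd_Z^*$ are unitarily equivalent, so $\mu_b(x)=2\dim_\tau L_b(x)$.

Every $u\in L_b(x)$ satisfies $\|d_Zu\|_{b_0}\le2cx\|u\|_{b_0}$. Hence no nonzero such $u$ is orthogonal to $L_{b_0}(cx)$ in the metric at $b_0$. The projection $L_b(x)\to L_{b_0}(cx)$ is thus injective, which gives the inequality for $\mu$. The one for $\theta$ follows from $\theta(t)=\int_0^\infty2tx\,e^{-tx^2}\mu(x)\,dx$.

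This completes the proof of Theorem 1. ∎

## 3. A by-product: eta and torsion forms

In [AGS, §6] the $L^2$-eta and $L^2$-torsion forms are constructed under one of two hypotheses. Either the Novikov–Shubin invariants are positive, or the fibres are $L^2$-acyclic and of *determinant class*, meaning $\int_1^\infty\theta(t)\,dt/t<\infty$. These hypotheses serve only to make the defining integrals converge at $t=\infty$. A different choice of $Q$ in Proposition 2 gives a better result.

For $t\ge1$ put
$$
Q_t=\mathbf 1_{[0,1]}(\sqrt t\,|D|),\qquad\rho(t)=t^{-1/2}+\int_{(0,1]}\varphi(\sqrt t\,x)\,d\mu(x),
$$
where $\varphi(y)=\min(y,1/y)$ for $y>0$ and $\varphi(0)=0$.

**Theorem 3.** *For every $k\ge0$ and all $t\ge1$,*
$$
\big\|X_t^ke^{X_t^2}-Q_t(R_0Q_t)^ke^{(R_0Q_t)^2}\big\|_1\le C\rho(t),
$$
*with $C$ independent of $t$ and locally bounded on $B$. The integral $\int_1^\infty\rho(t)\,dt/t$ converges, uniformly on compact subsets of $B$.*

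*Proof.* For $z\in\gamma$ and $y\in\mathbb R$,
$$
\Big|\frac1{z-iy}-\frac{\mathbf 1_{[0,1]}(|y|)}z\Big|\le2|z|\,\varphi(|y|),\qquad\big|e^{-sy^2}-\mathbf 1_{[0,1]}(|y|)\big|\le C\varphi(|y|)\,e^{-sy^2/2}.
$$
Indeed, for $|y|\le1$ both left sides are at most $|y|$. For $|y|>1$ use (4) and the boundedness of $|y|e^{-sy^2/2}$.

Apply these inequalities with $iy=\sqrt tD$, separately on the spectral subspaces $|D|\le1$ and $|D|>1$. On the latter, $\varphi(\sqrt t|D|)\le t^{-1/2}$. We obtain
$$
\|G-Q_t/z\|_+\le2|z|\,\rho(t),\qquad\|e^{stD^2}-Q_t\|_1\le C\big(1+\theta(s/2)\big)\rho(t).
$$
Since $\tau(Q_t)\le\tau(P)+\mu(1)$, Proposition 2 and (8) give the estimate.

For integrability we use scale invariance, as Cheeger and Gromov did for the $L^2$-eta invariant [CG]. For $x>0$ and $T\ge1$,
$$
\int_T^\infty\varphi(\sqrt t\,x)\frac{dt}t=2\int_{\sqrt Tx}^\infty\varphi(y)\frac{dy}y\le\min\Big(4,\frac2{\sqrt T\,x}\Big).
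$$
Integrating against $d\mu$ and splitting at $x=T^{-1/4}$ gives
$$
\int_T^\infty\rho(t)\frac{dt}t\le2T^{-1/2}+4\mu(T^{-1/4})+2T^{-1/4}\mu(1).
$$
By (1) and (8), this tends to $0$ locally uniformly as $T\to\infty$. ∎

Let $N$ be the number operator on vertical forms, and let $\operatorname{Str}_\tau=\operatorname{tr}_\tau((-1)^N\,\cdot\,)$. Up to normalising constants in each degree, the eta and torsion integrands of [AGS, §6] are
$$
\eta(t)=\operatorname{tr}_\tau\Big(J\,\frac{d\mathbb A_t}{dt}\,e^{X_t^2}\Big),\qquad F^\wedge(t)=\operatorname{Str}_\tau\Big(\frac N2(1+2X_t^2)\,e^{X_t^2}\Big).
$$
For even-dimensional fibres, $J$ is the duality involution. The product $\frac{d\mathbb A_t}{dt}e^{-\mathbb A_t^2}$ is then the same in the duality and de Rham gradings, because $\mathbb A_t$ is odd for both. For odd-dimensional fibres, [AGS] take $J=1$ and keep the forms of even degree. We allow any $\mathcal A$-linear unitary $J$ on $\mathcal W_b$ that commutes with the Laplacian.

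We use two features of the explicit formulas for $\mathbb A_t$ and $X_t$ [BL, §III]. First, $R_0$ commutes with $N$. Second,
$$
\frac{d\mathbb A_t}{dt}=\frac{d_Z+d_Z^*}{4\sqrt t}+t^{-3/2}R_2,
$$
where $R_2$ has order zero and does not depend on $t$.

**Corollary 4.** *The following integrals converge absolutely, and uniformly on compact subsets of $B$:*

1. *$\int_1^\infty\eta(t)\,dt$, with no spectral hypothesis;*
2. *the components of positive degree of $\int_1^\infty F^\wedge(t)\,dt/t$, with no spectral hypothesis;*
3. *$\int_1^\infty\big(F^\wedge(t)-\frac12\operatorname{Str}_\tau(NP)\big)\,dt/t$, if the fibres are of determinant class.*

*Proof.* Write $Q=Q_t$ and $Y=QR_0Q$. Let $O(\rho)$ denote a term of norm at most $C\rho(t)$, using the trace norm for operators. Since $\rho$ and $\tau(Q_t)$ are bounded for $t\ge1$, Theorem 3 shows that $\|e^{X_t^2}\|_1$ is bounded.

*Part 1.* Theorem 3 with $k=0,1$ gives
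$$
\sqrt tD\,e^{X_t^2}=(X_t-R_0-t^{-1/2}R_1)\,e^{X_t^2}=-(1-Q)\,R_0\,e^{Y^2}Q+O(\rho).
$$
Let $\sigma$ be $-1$ on $\ker d_Z$ and $+1$ on its orthogonal complement. Then $\sigma$ commutes with $Q$, and $d_Z+d_Z^*=2\sigma D$. Hence
$$
2t\,\frac{d\mathbb A_t}{dt}\,e^{X_t^2}=-(1-Q)\,\sigma R_0\,e^{Y^2}Q+O(\rho).
$$
Each coefficient of the main term has the form $(1-Q)AQ$ with $A$ bounded. Since $J$ commutes with $Q$, we have $\operatorname{tr}_\tau(J(1-Q)AQ)=0$. Thus $t\,\eta(t)=O(\rho)$, and Theorem 3 applies.

*Parts 2 and 3.* The operator $Y$ is a $1$-form whose coefficients are of trace class and commute with $N$. For $j\ge1$, a cyclic shift of the $2j$ factors in $\operatorname{Str}_\tau(NY^{2j})$ preserves the trace of the coefficients and reverses the sign of the wedge product. So $\operatorname{Str}_\tau(NY^{2j})=0$. Theorem 3 with $k=0,2$ now gives
$$
F^\wedge(t)=\tfrac12\operatorname{Str}_\tau(NQ_t)+O(\rho).
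$$
The main term has degree zero, which proves part 2. By (1),
$$
|\operatorname{Str}_\tau(N(Q_t-P))|\le\|N\|\,\mu(t^{-1/2})\le e\,\|N\|\,\theta(t).
$$
Together with (8), this proves part 3. ∎

Consequently the formulas of [AGS] define the $L^2$-eta form of the signature operator without any spectral condition. They define the full $L^2$-torsion form for all fibres of determinant class, whether or not these are $L^2$-acyclic. As in [AGS], the resulting forms are continuous. I do not claim that they are smooth; for the torsion form, smoothness is known when the Novikov–Shubin invariants are positive [SS1].
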